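\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhat}{\hat f(\lambda)}
\newcommand{\rep}{M^{\lambda}}
\newcommand{\pfail}{p_{\mathrm{fail}}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\begin{document}

\title{Recovering Sparse Functions over Permutations:\\
A Short Proof by Coupon Collecting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jagabathula and Shah gave conditions under which a sparse non-negative
function on the symmetric group can be recovered from its marginals of a given
shape. In four separate proofs, they showed that a random function meets these
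conditions up to an explicit sparsity. We give a short, self-contained proof
of all four bounds. It rests on two facts: a permutation with few cycles fixes
few partitions, and small random sets are slow to cover a large set. The
argument also improves the bounds. For marginals of bounded order, recorded in
a $D\times D$ matrix, it shows that the sparsest-fit algorithm has the sharp
threshold $D\log D$. We reprove the deterministic recovery theorem as well.
Its claim about the algorithm holds under a weaker hypothesis than the
original one. Its claim about uniqueness of the sparsest solution is false as
stated; we give a counterexample and prove the claim with the best possible
constant.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} preferences of a population over $n$ alternatives are
described by a non-negative function $f$ on the $n!$ rankings. A poll reveals
only marginals of $f$, such as the total weight of the rankings that place
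alternative $j$ in position $i$. Many functions share the same marginals, so
some assumption is needed to single out $f$. A natural one is that few
rankings carry any weight.

Jagabathula and Shah~\cite{JS} studied this problem for the marginals attached
to an arbitrary partition $\lambda$ of $n$. Their main result has two parts.
The deterministic part \cite[Theorem~III.1]{JS} says that $f$ can be recovered
if its values satisfy no small integer relation and each permutation in its
support has a \emph{unique witness}, that is, a marginal to which it alone
contributes. The quantitative part \cite[Theorems~III.3--III.6]{JS} says how
large a random support may be for this to hold with high probability. Most of
the work lies in the second part.

Our approach is to view that part as a coupon collector's problem. Fix one
permutation of the support. Every other permutation spoils some of its $D$
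possible witnesses, and spoils any given one with probability $1/D$. If
witnesses were spoiled one at a time, it would take about $D\log D$
permutations to spoil them all. We show that the correlations between
witnesses can be ignored, provided that no single permutation spoils many of
them. A count of cycles verifies this proviso.

\subsection{Related Work}

The model, the recovery conditions and the sparsest-fit algorithm are due to
Jagabathula and Shah~\cite{JS08,JS}. Farias, Jagabathula and Shah carried them
over to choice models~\cite{FJS13}, where the integer relations are allowed
coefficients up to an unspecified large bound, and to noisy
data~\cite{FJS20}. De, O'Donnell and Servedio~\cite{DOS} treat the different
problem of learning a worst-case sparse mixture from noisy samples. We know of
no proof of the bounds for general $\lambda$ other than the one in~\cite{JS}.

The closest precedent for our covering lemma is due to Falgas-Ravry, Larsson
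and Markstr\"om \cite[Theorem~3.3(iii)]{FLM}. They show that random sets of
size at most $F$, which contain each of $D$ points with probability $1/D$,
need at least about $D\log(D/F)$ draws to cover all points, with probability
$1-o(1)$. We need an error probability small enough for a union bound over the
whole support, and we get it by Chernoff's exponential moment method. A
similar use of bounded steps appears in lower bounds for multiplicative
drift~\cite[Theorem~3.7]{DKLL}. Counting the invariant sets of a permutation
through its cycles is standard; see~\cite{DFG,Ford}. None of these results is
assumed below.

\subsection{Our Contributions}

Our main contribution is a short proof of the four sparsity bounds. In
\cite[Sections~VII--IX]{JS}, each of the first three is proved by building a
special family of partitions, bounding a chain of conditional probabilities,
and estimating the resulting products. The fourth \cite[Section~X]{JS} needs a
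count of perfect matchings and Stirling expansions of several multinomial
coefficients. We use none of these steps. They are replaced by
inequality~\eqref{eq:master}, which follows from two lemmas of a few lines
each. Two substitutions in this inequality and the birthday bound give
Theorem~\ref{thm:random}, which is stronger than the four bounds together.

We also prove the deterministic part, with one necessary correction.
In~\cite{JS}, uniqueness of the sparsest solution is claimed when the $K$
values of $f$ satisfy no integer relation with coefficients in
$\{-K,\dots,K\}$. This is false for $K=7$. We determine which range of
coefficients is needed and prove uniqueness for that range, by a shortened
form of the argument in \cite[Section~V]{JS}. The correction affects neither
the algorithm nor the random model.

The two negative results of~\cite{JS}, on $\ell_1$ relaxation and on
information theoretic limits, are separate from the recovery theorem and are
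not treated here.

\subsection{Organization}

Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:results}
states the results. Section~\ref{sec:algo} recalls and analyzes the algorithm.
The proofs are in Sections~\ref{sec:det}--\ref{sec:cor}; the new argument is
Section~\ref{sec:random}. Section~\ref{sec:conclusion} concludes.

\section{Problem Statement}\label{sec:model}

\subsection{Notations}

Let $S_n$ be the group of permutations of $\{1,\dots,n\}$. Let
$\lambda=(\lambda_1,\dots,\lambda_r)$ be positive integers in non-increasing
order with sum $n$, where $r\ge2$. A \emph{$\lambda$-partition} is an ordered
partition of $\{1,\dots,n\}$ into blocks of sizes
$\lambda_1,\dots,\lambda_r$. We write $X$ for the set of $\lambda$-partitions
and put
\[
D=|X|=\frac{n!}{\lambda_1!\cdots\lambda_r!},\quad
m=n-\lambda_1,\quad N=\binom nm .
\]
Note that $n\le N\le D\le n^m$ and $N\ge(n/m)^m$.

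The group $S_n$ acts transitively on $X$, so a uniformly random permutation
sends a given $t\in X$ to a uniformly random element of $X$. The action is
also faithful: if $\sigma(i)=j\ne i$, then $\sigma$ moves any $t$ that has $i$
and $j$ in different blocks. We write $\Fix(\sigma)=\{t\in X:\sigma t=t\}$,
and $\cyc(\sigma)$ for the number of cycles of $\sigma$ on $\{1,\dots,n\}$,
fixed points included.

Logarithms are natural. Limits are taken as $n\to\infty$, and both $\lambda$
and the sparsity may depend on $n$.

\subsection{Partial Information as a Fourier Coefficient}

Let $\rep(\sigma)$ be the matrix indexed by $X\times X$ whose $(s,t)$ entry is
$1$ if $\sigma t=s$ and $0$ otherwise. By faithfulness, it determines
$\sigma$. Suppose that $f\colon S_n\to[0,\infty)$ has support
$\{\sigma_1,\dots,\sigma_K\}$ and \emph{weights} $p_k=f(\sigma_k)$. The number
$K=\|f\|_0$ is its \emph{sparsity}. What we observe is the matrix
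\[
\fhat=\sum_{k=1}^K p_k\,\rep(\sigma_k).
\]

\subsection{Problem Formulation}

The sparsest explanations of the data are the solutions of
\begin{equation}\label{eq:l0}
\min\bigl\{\|g\|_0 \;:\; g\colon S_n\to[0,\infty),\
\hat g(\lambda)=\fhat\bigr\}.
\end{equation}

\smallskip
\emph{Question One.} When is $f$ the only solution of~\eqref{eq:l0}, and when
does a simple algorithm find it?

\smallskip
\emph{Question Two.} Up to what sparsity does this happen for a typical $f$?
We use the model of~\cite{JS}.

\begin{definition}[Random Model]\label{def:model}
Fix $0<a<b$. Draw $\sigma_1,\dots,\sigma_K$ uniformly from $S_n$ and
$p_1,\dots,p_K$ uniformly from $[a,b]$, all independently. Let
$f(\sigma_k)=p_k$, and let $f$ vanish elsewhere. We count a repetition among
the $\sigma_k$ as a failure of recovery.
\end{definition}

\section{Main Results}\label{sec:results}

\emph{Answer One.} The following conditions come from~\cite{JS}, where $B$ is
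taken to be $K$.

\begin{condition}[Unique Witness]\label{cond:witness}
For every $k$ there is a $t_k\in X$, called a \emph{witness} of $\sigma_k$,
such that $\sigma_jt_k\ne\sigma_kt_k$ for all $j\ne k$.
\end{condition}

\begin{condition}[$B$-Independence]
There is no non-zero $c\in\mathbb Z^K$ with $\|c\|_\infty\le B$ and
$\sum_kc_kp_k=0$.
\end{condition}

Let $B_K$ be the least positive integer $B$ with the following property: any
family of at most $K-1$ vectors in $\{0,1\}^K$ is orthogonal to some non-zero
$c\in\mathbb Z^K$ with $\|c\|_\infty\le B$. Cramer's rule gives such a $c$
whose non-zero entries are, up to sign, minors of a $0/1$ matrix of order at
most $K-1$. Hence $B_K\le(K-1)!$.

\begin{theorem}\label{thm:det}
\leavevmode
\begin{itemize}
\item[(a)] If $f$ has unique witnesses and $1$-independent weights, then the
sparsest-fit algorithm recovers $f$.
\item[(b)] If $f$ has unique witnesses and $B_K$-independent weights, then $f$
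is the only solution of~\eqref{eq:l0}.
\item[(c)] For $\lambda=(n-1,1)$ and $n\ge2K$, part~(b) becomes false if $B_K$
is replaced by any smaller positive integer.
\end{itemize}
\end{theorem}

Part~(a) contains the claim about the algorithm in \cite[Theorem~III.1]{JS}.
Part~(b) is the correct form of its claim about uniqueness. The next example
shows that a correction is needed.

\begin{example}\label{ex:seven}
Suppose that $c\in\mathbb Z^7$ sums to zero on each of the six sets
\begin{gather*}
\{1,2\},\quad\{2,3\},\quad\{1,3,4\},\quad\{2,4,5\},\\
\{1,3,5,6\},\quad\{2,4,6,7\}.
\end{gather*}
Solving these equations in order gives $c=c_1(1,-1,1,-2,3,-5,8)$. Thus
$B_7\ge8$. By Theorem~\ref{thm:det}(c), unique witnesses and $K$-independence
do not imply uniqueness when $K=7$. The gap in \cite[Section~V]{JS} is in the
last step, which produces an integer relation but does not bound its
coefficients.
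\end{example}

\emph{Answer Two.} We first state the bound in the form that the proof gives.

\begin{theorem}\label{thm:random}
Fix $\eps,\delta\in(0,1)$, and let $f$ be drawn as in
Definition~\ref{def:model}. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $m\le n^{1-\delta}$ and $K\le(1-\eps)D\log N$;
\item[(ii)] $m\le n/2$ and $K=O(\min\{D,\,n^{n/3}\})$;
\item[(iii)] $K=o(\sqrt D)$.
\end{itemize}
Then, with probability $1-o(1)$, the function $f$ has unique witnesses, is
recovered by the sparsest-fit algorithm, and is the only solution
of~\eqref{eq:l0}.
\end{theorem}

To state the bounds of~\cite{JS}, let $\alpha_i=\lambda_i/n$ and
\begin{gather*}
H=\sum_{i=1}^r\alpha_i\log\frac1{\alpha_i},\qquad
H'=\sum_{i=2}^r\alpha_i\log\frac1{\alpha_i},\\
M=\Bigl\lfloor\frac1{1-\alpha_1}\Bigr\rfloor
 =\Bigl\lfloor\frac nm\Bigr\rfloor .
\end{gather*}

\begin{corollary}[{\cite[Theorems~III.3--III.6]{JS}}]\label{cor:JS}
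Fix any $\eps,C,C'>0$. The conclusion of Theorem~\ref{thm:random} holds in
each of the following cases.

\smallskip
Case 1: $\lambda=(n-1,1)$ and $K\le(1-\eps)\,n\log n$.

\smallskip
Case 2: $\lambda=(n-m,m)$ with $m=O(1)$, and
$K\le(1-\eps)\,n^m\log n/m!$.

\smallskip
Case 3: $m=O(n^{2/9})$ and $K\le(1-\eps)D\log\log D$.

\smallskip
Case 4: $\lambda$ is arbitrary and $K\le CD^\gamma$, where
\[
\gamma=\frac M{M+1}\Bigl(1-C'\,\frac{H-H'}{H}\Bigr).
\]
\end{corollary}

Theorem~\ref{thm:random} gains a factor $m$ in Case~2. In Case~3 it replaces
$\log\log D$ by a quantity of order $\log D$. When $\lambda$ has two parts, or
when $m=n^{o(1)}$, we have $\log N\sim\log D$. In these cases the bound in~(i)
is sharp for the algorithm, as we check at the end of
Section~\ref{sec:random}.

\section{Sparsest-fit algorithm}\label{sec:algo}

\emph{Description.} The algorithm of~\cite{JS} keeps a list of values,
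initially empty, and attaches a set of matrix positions to each value. It
reads the positive entries of $\fhat$ in non-decreasing order. On reading the
value $v$ at position $(s,t)$, it does the following.
\begin{itemize}
\item If $v$ is the sum of a subset of the listed values, it attaches $(s,t)$
to each value in that subset.
\item Otherwise it adds $v$ to the list and attaches $(s,t)$ to $v$.
\end{itemize}
The algorithm \emph{recovers} $f$ if the final list consists of
$p_1,\dots,p_K$, and the positions attached to $p_k$ are those of the ones in
$\rep(\sigma_k)$.

\begin{lemma}\label{lem:algo}
If $f$ has unique witnesses and $1$-independent weights, then the algorithm
recovers $f$.
\end{lemma}

\begin{proof}
The entry at $(s,t)$ is $v=\sum_{k\in T}p_k$, where
$T=\{k:\sigma_kt=s\}$. By $1$-independence, no other set of weights has sum
$v$. We show by induction that only weights are listed, each at most once, and
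that $(s,t)$ is attached exactly to the $p_k$ with $k\in T$.

If all these $p_k$ are already listed, the algorithm finds the subset $T$.
Otherwise some $p_k$ with $k\in T$ is not yet listed, so the entry $p_k$ at
position $(\sigma_kt_k,t_k)$ was not read earlier. Hence $p_k\ge v$. This
forces $T=\{k\}$, and the algorithm lists $p_k$ as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

Part~(a) is Lemma~\ref{lem:algo}.

\smallskip
\emph{Uniqueness.} Let $g$ be feasible for~\eqref{eq:l0}, with support
$\rho_1,\dots,\rho_L$, weights $q_1,\dots,q_L>0$, and $L\le K$. Comparing the
entries at the positions $(\sigma_kt_k,t_k)$ gives $p=Aq$ for some
$A\in\{0,1\}^{K\times L}$. A vector orthogonal to the columns of $A$ is
orthogonal to $p$. By $B_K$-independence, $A$ therefore has at least $K$
non-zero columns. So $L=K$ and no column of $A$ is zero.

Summing one column of $\fhat=\hat g(\lambda)$ gives $\sum_kp_k=\sum_lq_l$.
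Hence every column of $A$ contains exactly one $1$. No row of $A$ is zero,
because $p_k>0$. Thus $A$ is a permutation matrix, and after relabeling
$q=p$. Now
\[
\sum_kp_k\bigl(\rep(\sigma_k)-\rep(\rho_k)\bigr)=0 .
\]
Each entry of this equation is a relation with coefficients in $\{-1,0,1\}$,
so it is trivial. Hence $\sigma_k=\rho_k$ for all $k$, which proves~(b).

\smallskip
\emph{Optimality of $B_K$.} Let $1\le B<B_K$. By the definition of $B_K$,
there are non-empty sets $T_1,\dots,T_L\subseteq\{1,\dots,K\}$, with $L<K$,
such that no non-zero $c\in\mathbb Z^K$ with $\|c\|_\infty\le B$ sums to zero
on all of them. In particular, every $k$ lies in some $T_l$. Choose
$q_1,\dots,q_L>0$ linearly independent over $\mathbb Q$, and define $f$ by
\[
\sigma_k=(2k-1\ \ 2k),\qquad p_k=\sum_{l:\,k\in T_l}q_l>0 .
\]
The weights are $B$-independent, since
$\sum_kc_kp_k=\sum_lq_l\sum_{k\in T_l}c_k$. Only $\sigma_k$ sends $2k-1$ to
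$2k$, so $f$ has unique witnesses for $\lambda=(n-1,1)$.

Let $\rho_l=\prod_{k\in T_l}\sigma_k$. The transpositions are disjoint, so, as
in the example of \cite[Section~II-C]{JS},
\[
\sum_{k\in T_l}\rep(\sigma_k)=\rep(\rho_l)+(|T_l|-1)\rep(\id).
\]
Multiply by $q_l$ and sum over $l$. This gives a feasible $g$ supported in
$\{\rho_1,\dots,\rho_L,\id\}$, so $\|g\|_0\le K$. The support of $g$ has fewer
than $K$ non-identity elements, so $g\ne f$. This proves~(c).\hfill$\square$

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

Almost surely, the random weights satisfy no integer relation at all. Also,
Condition~\ref{cond:witness} forces the $\sigma_k$ to be distinct. By
Theorem~\ref{thm:det}, it is therefore enough to show that the probability
$\pfail$ that Condition~\ref{cond:witness} fails tends to $0$.

\subsection{Small random sets cover slowly}

\begin{lemma}\label{lem:cover}
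Let $F>0$ and $0<\eta\le1$. Let $A_1,A_2,\dots$ be independent random subsets
of $X$ such that $|A_j|\le F$ always, and $\Pr(t\in A_j)\le1/D$ for all
$t\in X$. Then for all $S\subseteq X$ and $k\ge0$,
\[
\Pr(S\subseteq A_1\cup\dots\cup A_k)\le e^{-\beta_k|S|},
\]
where $\beta_k=\frac\eta F\bigl(1-\frac{1+\eta}D\bigr)^k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the claim for $k$, and let
$Y=\beta_k|S\cap A_{k+1}|$. Then $0\le Y\le\eta\le 1$, so
$e^Y\le1+Y+Y^2\le1+(1+\eta)Y$. Also $\E Y\le\beta_k|S|/D$. Given $A_{k+1}$,
the first $k$ sets must cover $S\setminus A_{k+1}$. Hence
\begin{align*}
\Pr(S\subseteq A_1\cup\dots\cup A_{k+1})
&\le e^{-\beta_k|S|}\,\E e^Y\\
&\le e^{-\beta_k|S|}\,e^{(1+\eta)\beta_k|S|/D},
\end{align*}
and the last expression is $e^{-\beta_{k+1}|S|}$.
\end{proof}

\subsection{Random permutations fix few partitions}

\begin{lemma}\label{lem:cycles}
For every $\sigma\in S_n$ and $0<x\le1$,
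\begin{equation}\label{eq:fix}
\frac{|\Fix(\sigma)|}{D}\le\frac{(1+x)^{\cyc(\sigma)}}{Nx^m}.
\end{equation}
For uniformly random $\sigma$, real $c\ge0$ and integer $z\ge1$,
\begin{equation}\label{eq:tail}
\Pr(\cyc(\sigma)>c)\le z^{-c}\binom{n+z-1}{n}.
\end{equation}
\end{lemma}

\begin{proof}
If $t$ is uniform in $X$, then the complement of its first block is uniform
among the $N$ sets of size $m$. If $\sigma t=t$, this set is a union of cycles
of $\sigma$. Let $\ell_1,\ell_2,\dots$ be the cycle lengths. The number of
such unions of size $m$ is the coefficient of $x^m$ in
$\prod_i(1+x^{\ell_i})$, which is at most $x^{-m}(1+x)^{\cyc(\sigma)}$. This
gives~\eqref{eq:fix}.

Next, build a permutation by inserting $1,\dots,n$ in turn. The element $i$
either starts a new cycle or is placed after one of the $i-1$ earlier
elements. This yields the classical identity
$\sum_\sigma z^{\cyc(\sigma)}=z(z+1)\cdots(z+n-1)$. Divide by $n!$ and apply
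Markov's inequality to get~\eqref{eq:tail}.
\end{proof}

\subsection{The failure probability}

Choose $c\ge0$ and $x,\eta\in(0,1]$, and put
\[
\theta=\frac{(1+x)^c}{Nx^m}.
\]
Fix $k$. The $K-1$ permutations $\pi_j=\sigma_k^{-1}\sigma_j$, $j\ne k$, are
independent and uniform, and $\sigma_k$ lacks a witness exactly when the sets
$\Fix(\pi_j)$ cover $X$. Let $A_j=\Fix(\pi_j)$ if $\cyc(\pi_j)\le c$, and
$A_j=\emptyset$ otherwise. If $\sigma_k$ lacks a witness, then either some
$\pi_j$ has more than $c$ cycles or the $A_j$ cover $X$. By~\eqref{eq:fix},
Lemma~\ref{lem:cover} applies to the $A_j$ with $F=\theta D$ and $S=X$.
Summing over $k$ gives
\begin{multline}\label{eq:master}
\pfail\le K^2\Pr(\cyc(\sigma)>c)\\
+K\exp\Bigl(-\frac\eta\theta\Bigl(1-\frac{1+\eta}D\Bigr)^{K}\Bigr).
\end{multline}
It remains to choose the parameters.

\smallskip
\emph{Part (i).} Here $N\ge n^{\delta m}$ and
$K\le D\log N\le n^{2m}\le N^{2/\delta}$. Take
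\[
c=10m\log n,\qquad x=1/\log n,\qquad\eta=\eps .
\]
By~\eqref{eq:tail} with $z=2$, the first term of~\eqref{eq:master} is at most
$n^{4m}\cdot n^{-6m}(n+1)=o(1)$. Moreover,
\begin{gather*}
\theta\le(e^{10}\log n)^m/N=N^{-1+o(1)},\\
\Bigl(1-\frac{1+\eps}D\Bigr)^K\ge N^{-(1+\eps)(1-\eps)-o(1)} .
\end{gather*}
So the second term is at most
$N^{2/\delta}\exp(-N^{\eps^2-o(1)})=o(1)$.

\smallskip
\emph{Part (ii).} Part~(i) handles those $n$ for which $m\le\sqrt n$, so
assume that $m>\sqrt n$. Take
\[
c=3n/4,\qquad x=m/(n-m)\le1,\qquad\eta=1 .
\]
By~\eqref{eq:tail} with $z=n$, the first term of~\eqref{eq:master} is
$O(n^{2n/3}\cdot n^{-3n/4}\,4^n)=o(1)$. For this $x$, the ratio
$(n-i)x/(i+1)$ of consecutive terms in the binomial expansion of $(1+x)^n$ is
at least $1$ exactly when $i<m$. So $Nx^m$ is the largest of the $n+1$ terms,
and
\[
\theta\le\frac{n+1}{(1+x)^{n/4}}
=(n+1)\Bigl(1-\frac mn\Bigr)^{n/4}\le\frac{n+1}{e^{\sqrt n/4}} .
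\]
Since $K=O(D)$, the factor $(1-2/D)^K$ is bounded away from $0$. So the second
term is at most $O(n^{n/3})\exp(-\Omega(e^{\sqrt n/4}/n))=o(1)$.

\smallskip
\emph{Part (iii).} Fix one $t\in X$. With probability at least $1-K^2/D$, the
images $\sigma_1t,\dots,\sigma_Kt$ are distinct, and then $t$ is a witness of
every $\sigma_k$. This completes the proof.\hfill$\square$

\smallskip
\emph{Sharpness.} Let $m\le n^{1-\delta}$ and
$K=\lceil(1+\eps)D\log D\rceil$. Then $K^2=o(n!)$, so the $\sigma_k$ are
distinct with probability $1-o(1)$. The probability that $\sigma_1$ has a
witness is at most $D(1-1/D)^{K-1}=O(D^{-\eps})$. If it has none, then almost
surely no entry of $\fhat$ equals $p_1$. The algorithm lists only entries of
$\fhat$, so it fails with probability $1-o(1)$.

\section{Proof of Corollary~\ref{cor:JS}}\label{sec:cor}

We may assume that $\eps<1$. We check that each case falls under
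Theorem~\ref{thm:random}.

\smallskip
\emph{Cases 1 and 2.} Here $D=N$ and $D\log N\sim m\,n^m\log n/m!$, so~(i)
applies with $\eps/2$ in place of $\eps$.

\smallskip
\emph{Case 3.} For large $n$ we have $\log D\le m\log n\le n\le N$, so~(i)
applies.

\smallskip
\emph{Case 4.} If $M\ge2$, then $m\le n/2$ and $D^\gamma\le D$. Also
\[
D^\gamma\le n^{mM/(M+1)}\le n^{n/(M+1)}\le n^{n/3},
\]
so~(ii) applies. If $M=1$, then $n/\lambda_1>2$, and hence
\[
e^{n(H-H')}=(n/\lambda_1)^{\lambda_1}
\ge(n/\lambda_1)\,2^{\lambda_1-1}\ge n .
\]
Since $\log D\ge nH/2$ (Lemma~\ref{lem:entropy} in the Appendix), we get
\[
D^\gamma\le\sqrt D\,e^{-C'n(H-H')/4}\le\sqrt D\,n^{-C'/4},
\]
so~(iii) applies.\hfill$\square$

\section{Conclusion}\label{sec:conclusion}

The sparsity bounds of Jagabathula and Shah follow from a coupon collector's
estimate, a count of cycles and the birthday bound. The covering estimate uses
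only the size of each random set and the probability that it contains a given
point. This is why no shape $\lambda$ needs a construction of its own. The
same argument locates the threshold of the sparsest-fit algorithm at
$D\log D$ whenever $n-\lambda_1=n^{o(1)}$. We have not determined the
threshold for every $\lambda$, and we do not claim that parts~(ii) and~(iii)
of Theorem~\ref{thm:random} are sharp.

\begin{thebibliography}{9}

\bibitem{JS}
S.~Jagabathula and D.~Shah, ``Inferring rankings using constrained sensing,''
\emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, pp.~7288--7306, 2011.
Numbering follows arXiv:0910.0895.

\bibitem{JS08}
S.~Jagabathula and D.~Shah, ``Inferring rankings under constrained sensing,''
in \emph{Advances in Neural Information Processing Systems 21}, 2008,
pp.~753--760.

\bibitem{FJS13}
V.~F. Farias, S.~Jagabathula, and D.~Shah, ``A nonparametric approach to
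modeling choice with limited data,'' \emph{Management Science}, vol.~59,
no.~2, pp.~305--322, 2013.

\bibitem{FJS20}
V.~F. Farias, S.~Jagabathula, and D.~Shah, ``Inferring sparse preference lists
from partial information,'' \emph{Stochastic Systems}, vol.~10, no.~4,
pp.~335--360, 2020.

\bibitem{DOS}
A.~De, R.~O'Donnell, and R.~A. Servedio, ``Learning sparse mixtures of
rankings from noisy information,'' arXiv:1811.01216, 2018.

\bibitem{FLM}
V.~Falgas-Ravry, J.~Larsson, and K.~Markstr\"om, ``Speed and concentration of
the covering time for structured coupon collectors,'' arXiv:1601.04455, 2016.

\bibitem{DKLL}
B.~Doerr, T.~K\"otzing, J.~A.~G. Lagodzinski, and J.~Lengler, ``Bounding bloat
in genetic programming,'' arXiv:1806.02112, 2018.

\bibitem{DFG}
P.~Diaconis, J.~Fulman, and R.~Guralnick, ``On fixed points of permutations,''
arXiv:0708.2643, 2007.

\bibitem{Ford}
K.~Ford, ``Cycle type of random permutations: A toolkit,'' arXiv:2104.12019,
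2021.

\end{thebibliography}

\appendix[Proof of Auxiliary Lemma]

The following inequality is used only to translate the exponent $\gamma$ of
Case~4. Its proof adapts the familiar pairing argument for $(n!)^2\ge n^n$.

\begin{lemma}\label{lem:entropy}
For every $\lambda$, we have $\log D\ge nH/2$.
\end{lemma}

\begin{proof}
Let $u_i=\lambda_1+\dots+\lambda_i$ and $v_i=\lambda_i+\dots+\lambda_r$. Then
$u_iv_i-n\lambda_i=(u_i-\lambda_i)(v_i-\lambda_i)\ge0$. Count the
$\lambda$-partitions by choosing the blocks from last to first, and again from
first to last. Since $\binom uk\ge(u/k)^k$,
\begin{align*}
D^2=\prod_i\binom{u_i}{\lambda_i}\binom{v_i}{\lambda_i}
&\ge\prod_i\Bigl(\frac{u_iv_i}{\lambda_i^2}\Bigr)^{\lambda_i}\\
&\ge\prod_i\Bigl(\frac n{\lambda_i}\Bigr)^{\lambda_i}=e^{nH}.\qedhere
\end{align*}
\end{proof}

\end{document}
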